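\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{THEOREM}[section]
\newtheorem{cor}[thm]{COROLLARY}
\newtheorem{defn}[thm]{DEFINITION}
\newtheorem{lemma}[thm]{LEMMA}
\newtheorem{prop}[thm]{PROPOSITION}

\newcommand{\F}{{\mathcal F}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\E}{{\rm E}^+(\F)}
\newcommand{\HF}{{\rm H}(\F)}
\newcommand{\hh}{{\bf h}}
\newcommand{\hg}{{\bf g}}
\newcommand{\hr}{{\bf r}}
\newcommand{\mR}{{\mathbb R}}
\newcommand{\tU}{{\widetilde U}}
\newcommand{\e}{\epsilon}
\newcommand{\vol}{{\rm vol}}

\begin{document}

\title{Recurrence and the Godbillon-Vey Class of $C^1$ Foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hurder and Langevin proved that a codimension-one $C^1$-foliation with non-trivial Godbillon measure has a hyperbolic resilient leaf. We give a short proof of their theorem. Each value of the Godbillon measure is, up to a constant factor, the integral of the transverse Lyapunov exponent of a volume-preserving flow along the leaves. A non-zero value therefore yields a recurrent orbit with negative exponent, and two of its return maps produce the resilient leaf. The argument needs neither tempered cocycles nor the Pliss Lemma, and it treats compact and open manifolds together.
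\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec-intro}

Godbillon and Vey \cite{GV1971} attached a class $GV(\F) \in H^3(M;\mR)$ to each codimension-one $C^2$-foliation $\F$ of a manifold $M$, and Thurston \cite{Thurston1972} showed that this class can vary continuously. Moussu and Pelletier, and also Sullivan, asked whether $GV(\F) \ne 0$ forces some leaf to have exponential growth. Duminy \cite{Duminy1982} answered the question by showing that it forces a resilient leaf. His proof, presented and extended to open manifolds by Cantwell and Conlon in \cite{CC1984}, depends on the Poincar\'e-Bendixson theory of $C^2$-foliations.

Duminy also isolated the part of the Godbillon-Vey class which needs only one transverse derivative. This is the \emph{Godbillon measure} $G_{\F}$, developed further in \cite{HH1984,Hurder1986} and recalled in Section~\ref{sec-measure}. The purpose of this note is to give a simpler proof of the main theorem of Hurder and Langevin \cite{HL2018}, which we state in a form that also locates the resilient leaf.

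\begin{thm}\label{thm-main}
Let $\F$ be a codimension-one $C^1$-foliation of a compact or open manifold without boundary. If $G_{\F}(B) \ne 0$ for a measurable saturated set $B$, then the closure of $B$ contains a hyperbolic resilient leaf.
\end{thm}

\begin{cor}\label{cor-GV}
A codimension-one $C^2$-foliation of such a manifold with $GV(\F) \ne 0$ has a hyperbolic resilient leaf. If the manifold is compact, the geometric entropy $h(\F)$ is positive.
\end{cor}

The proof in \cite{HL2018} studies all leafwise paths at once, through the set $\E$ of leaves along which the derivative of the holonomy can grow exponentially. Outside $\E$ the derivative cocycle is tempered, which gives a sequence of transversally measurable defining forms, and a leafwise Stokes' Theorem for such forms shows that $G_{\F}$ vanishes there. Inside $\E$, a Pliss Lemma gives contractions with domains of uniform size, and a recursive construction makes two of these domains overlap.

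Our strategy is to let the Godbillon measure select the paths. A value of $G_{\F}(B)$ is an integral $\int_B \eta \wedge \zeta$, where $\eta$ is the Reeb form and $\zeta$ is a closed form of degree $\dim M - 1$ that vanishes on the leaves. Such a form $\zeta$ is the same thing as a divergence-free vector field $V$ tangent to $\F$, and the integrand $\eta(V)$ is the rate at which the holonomy contracts along the orbits of $V$. If the integral is positive, then by Birkhoff's Ergodic Theorem the orbits with negative transverse exponent fill a set of positive volume. By Poincar\'e's Recurrence Theorem, almost every one of these orbits gives a sequence of return maps that contract a fixed transverse interval into itself. Two such maps with different fixed points exhibit a resilient leaf. The fixed points can all coincide only for orbits in countably many leaves, and these have volume zero.

Thus none of the steps of \cite{HL2018} listed above is needed for Theorem~\ref{thm-main}. In particular, we follow a single orbit, so the size of the interval does not matter. The one technical point is that $V$ may be merely continuous, and then its flow is replaced by the shift on its integral curves.

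The ingredients have known sources. Averaging a $1$-form along the orbits of a measure-preserving flow goes back to Schwartzman \cite{Schwartzman1957}. On $3$-manifolds, relations between divergence-free fields and the Godbillon-Vey invariant are discussed by Arnold and Khesin \cite{AK1998}, and by Mitsumatsu \cite{Mitsumatsu2013}, who relates the leafwise fields to foliated cohomology and the Reeb class. Lemma~\ref{lem-flow} is a variant of a theorem of Smirnov \cite{Smirnov1994}, proved by his smoothing method. Lemma~\ref{lem-domain} is the folklore Contraction Lemma, as in \cite[Section~2.1]{DK2007}. Obtaining hyperbolic fixed points from non-zero exponents and recurrence is a standard method \cite{Katok1980}, which has been applied to leafwise geodesics \cite{Hurder1988}, Brownian paths \cite{DK2007} and random compositions \cite{DKN2007}. What we have not found in the literature is its application to the flow dual to $\zeta$. All the lemmas are proved below, and no result of \cite{HL2018} is used.

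The same lemmas recover the results of \cite{HL2018} about $\E$, as shown in Section~\ref{sec-expansive}.

\begin{thm}\label{thm-expansive}
Let $\F$ be a codimension-one $C^1$-foliation. If no leaf has hyperbolic holonomy, then $\E = \emptyset$. In general, $G_{\F}(B) = G_{\F}(B \cap \E)$ for every measurable saturated set $B$, and
$$G_{\F} \ne 0 ~\Longrightarrow~ \vol(\E) > 0 ~\Longrightarrow~ \F \text{ has a hyperbolic resilient leaf.}$$
\end{thm}

For compact $M$, the last property is equivalent to $h(\F) > 0$. This is quoted in \cite{HL2018} from \cite{GLW1988,Hurder2000}, and we do not reprove it.

\section{Foliation Basics}\label{sec-basics}

Throughout, $M$ is a smooth Riemannian $m$-manifold without boundary, not necessarily compact, and $\F$ is a codimension-one foliation with $C^1$ charts. As in \cite{HL2018}, we take $M$ to be oriented and $\F$ to be transversally oriented. We write $\vol$ both for the volume form and for its measure.

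\subsection{Holonomy and plaque chains}

Fix a locally finite atlas of transversally oriented foliation boxes $\tU_{\alpha}$, such that a plaque of one box meets at most one plaque of any other \cite[Section~1.2]{CC2000}. Choose smaller open boxes $U_{\alpha}$, with compact closure in $\tU_{\alpha}$, which still cover $M$. The transverse coordinate $\pi_{\alpha}$ maps $\tU_{\alpha}$ onto an open interval $\cX_{\alpha}$. Let $\cX$ be the disjoint union of these intervals, and let $L_x$ be the leaf determined by $x \in \cX$.

The transition map $\hh_{\beta\alpha}$ is defined on the open set $\pi_{\alpha}(\tU_{\alpha} \cap \tU_{\beta})$ by $\pi_{\beta} = \hh_{\beta\alpha} \circ \pi_{\alpha}$. It is $C^1$, with positive derivative. A \emph{holonomy map} is a finite composition of transition maps, on its natural domain. There are countably many holonomy maps.

A \emph{plaque chain} of length $\|\cP\| = n$ is a sequence $\cP = (x_0, \ldots, x_n)$, with $x_k \in \cX_{\alpha_k}$, such that for each $k < n$ the plaques over $x_k$ and $x_{k+1}$ meet in $U_{\alpha_k} \cap U_{\alpha_{k+1}}$. Its holonomy
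$$\hh_{\cP} = \hh_{\alpha_n \alpha_{n-1}} \circ \cdots \circ \hh_{\alpha_1 \alpha_0}$$
sends $x_0$ to $x_n$. We call $\cP$ an \emph{$A$-chain} if all the indices $\alpha_k$ belong to the set $A$.

\subsection{Resilient leaves}

\begin{defn}\label{def-resilient}
A point $x \in \cX$ is a \emph{hyperbolic fixed point} if some holonomy map $\hh$ satisfies $\hh(x) = x$ and $\hh'(x) < 1$. We then say that $L_x$ has \emph{hyperbolic holonomy}. If moreover $\hh^k(y) \to x$ for some $y \in \cX$ with $y \ne x$ and $L_y = L_x$, then $L_x$ is a \emph{hyperbolic resilient leaf}.
\end{defn}

Since $y$ may be replaced by $\hh^k(y)$, these properties of a leaf depend only on germs of holonomy, and not on the atlas.

\begin{lemma}\label{lem-null}
The union $\HF$ of the leaves with hyperbolic holonomy has volume zero.
\end{lemma}
\proof
A fixed point of $\hh$ at which $\hh' < 1$ is isolated among the fixed points of $\hh$. So each of the countably many holonomy maps has countably many such points, and $\HF$ is a countable union of leaves. Each leaf is a countable union of plaques.
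\endproof

\section{The Godbillon measure}\label{sec-measure}

In this section we recall the Godbillon measure, and express it as the integral of a Lyapunov exponent. Proposition~\ref{prop-exponent} is the link with the dynamics of $\F$.

\subsection{The Reeb form and test forms}

Let $\omega$ be a continuous $1$-form defining $\F$, with $\omega = e^{f_{\alpha}} d\pi_{\alpha}$ on $\tU_{\alpha}$, such that each $f_{\alpha}$ has a continuous leafwise differential $d_{\F} f_{\alpha}$. One example is $\omega = \sum \rho_{\beta} \, d\pi_{\beta}$, where $\{\rho_{\beta}\}$ is a smooth partition of unity subordinate to $\{U_{\beta}\}$. On $\tU_{\alpha} \cap \tU_{\beta}$ we have
\begin{equation}\label{eq-cocycle}
f_{\alpha} - f_{\beta} = \log \hh'_{\beta\alpha} \circ \pi_{\alpha} ~ .
\end{equation}
The right side is constant on plaques, so $\eta = -d_{\F} f_{\alpha}$ defines a continuous leafwise $1$-form on $M$, the \emph{Reeb form}. In the smooth case, it is the restriction to $T\F$ of any solution of $d\omega = \omega \wedge \eta$.

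A \emph{test form} is a continuous, compactly supported $(m-1)$-form $\zeta$ which is closed in the sense of distributions and satisfies $\omega \wedge \zeta = 0$. By the last condition, $\eta \wedge \zeta$ does not depend on how $\eta$ is extended to $TM$. For a Lebesgue measurable set $B$ that is \emph{saturated}, meaning a union of leaves, the Godbillon measure of $B$ is the functional on test forms
$$G_{\F}(B)(\zeta) = \int_B \eta \wedge \zeta ~ .$$
It is independent of $\omega$, and depends only on the class of $\zeta$ in $H_c^{m-1}(M,\F)$ \cite{Duminy1982,HH1984}, but we will not need these facts.

\subsection{The flow of a test form}

Fix a test form $\zeta$ and a compact neighborhood $K$ of its support. Define a continuous vector field $V$ by $\iota(V) \vol = \zeta$. Then $\theta \wedge \zeta = \theta(V) \vol$ for every $1$-form $\theta$. Hence $V$ is tangent to $\F$, and
\begin{equation}\label{eq-field}
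G_{\F}(B)(\zeta) = \int_{B \cap K} \eta(V) \, \vol ~ .
\end{equation}
Let $\Omega$ be the space of integral curves $\gamma \colon \mR \to K$ of $V$, with the compact-open topology and the shifts $(\sigma_t \gamma)(s) = \gamma(s+t)$. Each such curve stays in one leaf, since $\pi_{\alpha} \circ \gamma$ has zero derivative wherever it is defined.

\begin{lemma}\label{lem-flow}
There is a finite Borel measure $\mu$ on $\Omega$, invariant under every $\sigma_t$, whose image under $\gamma \mapsto \gamma(0)$ is $\vol | K$.
\end{lemma}
\proof
Tangency to $\F$ plays no role here. If $\zeta$ is a smooth closed form supported in $K$, the flow of $V$ preserves $K$, and it preserves volume because $d(\iota(V)\vol) = 0$. Let $\mu$ be the image of $\vol|K$ under the map sending a point to its orbit.

In general, embed $M$ in some $\mR^N$, and pull $\zeta$ back by the projection of a tubular neighborhood. The pull-back is continuous and closed. Convolve it with mollifiers of small support, restrict to $K$, and extend by zero. This gives smooth closed forms on $M$, supported in $K$, whose dual fields $V_k$ converge uniformly to $V$. Let $\mu_k$ be the measure just constructed for $V_k$.

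The $\mu_k$ all have mass $\vol(K)$, and live on the space of $R$-Lipschitz curves $\mR \to K \subset \mR^N$, where $R = \sup_k \|V_k\|_{\infty}$. This space is compact and metrizable by the Arzel\`a-Ascoli Theorem, so we may assume that the $\mu_k$ converge weakly to a measure $\mu$. The shifts and the evaluation at $0$ are continuous, so $\mu$ is invariant and has image $\vol|K$. Each curve $\gamma$ in the support of $\mu$ is a limit of orbits $\gamma_k$ of the fields $V_k$. Passing to the limit in
$$\gamma_k(t) = \gamma_k(0) + \int_0^t V_k(\gamma_k(s)) \, ds$$
shows that $\gamma \in \Omega$.
\endproof

We replace $\mu$ by its completion. For a measurable saturated set $B$, the set $\Omega_B = \{\gamma \in \Omega \mid \gamma(0) \in B\}$ is then measurable and shift-invariant.

\subsection{The transverse exponent}\label{subsec-exponent}

Let $A$ be the finite set of indices $\alpha$ for which $U_{\alpha}$ meets $K$, listed in some order. Since $V$ is bounded and $K$ is compact, there is $\tau > 0$ such that each arc $\gamma([0,\tau])$, for $\gamma \in \Omega$, lies in some $U_{\alpha}$ with $\alpha \in A$. Let $\alpha_0(\gamma)$ be the first such index, and put $x_0(\gamma) = \pi_{\alpha_0(\gamma)}(\gamma(0))$. These are Borel functions of $\gamma$. Set
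$$\sigma = \sigma_{\tau} ~, \qquad \alpha_n = \alpha_0 \circ \sigma^n ~, \qquad x_n = x_0 \circ \sigma^n ~ .$$
The plaques over $x_k(\gamma)$ and $x_{k+1}(\gamma)$ meet at $\gamma((k+1)\tau)$, so $(x_0, \ldots, x_n)$ is an $A$-chain for each $\gamma$. Denote its holonomy by $\hh_n$, suppressing $\gamma$ from the notation.

\begin{prop}\label{prop-exponent}
The limit $\chi(\gamma) = \lim_{n \to \infty} \frac{1}{n} \log \hh_n'(x_0)$ exists for $\mu$-almost every $\gamma$. For each measurable saturated set $B$,
$$\int_{\Omega_B} \chi \, d\mu = -\tau \, G_{\F}(B)(\zeta) ~ .$$
\end{prop}
\proof
The functions $c(\gamma) = \log \hh'_{\alpha_1 \alpha_0}(x_0)$ and $F(\gamma) = f_{\alpha_0}(\gamma(0))$ are bounded and Borel. By the chain rule, $\log \hh_n'(x_0) = \sum_{k<n} c(\sigma^k \gamma)$. Birkhoff's Ergodic Theorem shows that $\chi$ exists almost everywhere, and has the same integral as $c$ over the invariant set $\Omega_B$. By \eqref{eq-cocycle} and the definition of $\eta$,
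$$c(\gamma) = f_{\alpha_0}(\gamma(\tau)) - f_{\alpha_1}(\gamma(\tau)) = F(\gamma) - F(\sigma \gamma) - \int_0^{\tau} \eta(V)(\gamma(t)) \, dt ~ .$$
Integrate over $\Omega_B$. The two terms in $F$ cancel by invariance. For each $t$, the map $\gamma \mapsto \gamma(t)$ sends $\mu | \Omega_B$ to $\vol | (B \cap K)$, so by \eqref{eq-field} the last term contributes $-\tau \, G_{\F}(B)(\zeta)$.
\endproof

\section{Recurrence and resilient leaves}\label{sec-resilient}

In this section we prove two elementary lemmas on contractions, and deduce Theorem~\ref{thm-main}.

\subsection{Contracting holonomy}

The first lemma passes from the derivative at one point to an interval.

\begin{lemma}\label{lem-domain}
For each finite set $A$ of indices and each $\e > 0$, there is $\delta > 0$ with the following property. Let $(x_0, \ldots, x_n)$ be an $A$-chain with $n \geq 1$, let $\hh_k$ be the holonomy of $(x_0, \ldots, x_k)$, and suppose that for some $C \geq 1$,
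$$\hh_k'(x_0) \leq C e^{-2k\e} \quad \text{for } 0 \leq k \leq n ~ .$$
Then $\hh_n$ is defined on $I = [x_0 - \delta/C, x_0 + \delta/C]$, and $\hh_n' \leq C e^{-n\e}$ on $I$.
\end{lemma}
\proof
The set $\pi_{\alpha}(U_{\alpha} \cap U_{\beta})$ has compact closure in the domain of $\hh_{\beta\alpha}$. By uniform continuity there is $\delta > 0$ such that, for all $\alpha, \beta \in A$ and all $x$ in this set, $\hh_{\beta\alpha}$ is defined on $[x - \delta, x + \delta]$ and has derivative at most $e^{\e} \hh'_{\beta\alpha}(x)$ there.

We show by induction that $\hh_k$ is defined on $I$, with $\hh_k' \leq e^{k\e} \hh_k'(x_0)$ on $I$. This is clear for $k = 0$. If it holds for some $k < n$, then $\hh_k' \leq C$ on $I$, so $\hh_k(I) \subset [x_k - \delta, x_k + \delta]$. The choice of $\delta$ and the chain rule give the claim for $k+1$. The case $k = n$ proves the lemma.
\endproof

\begin{lemma}\label{lem-closing}
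Let $x$ be an interior point of a compact interval $I \subset \cX$. Suppose that holonomy maps $\hg_j$ are defined on $I$, with $\hg_j(x) \to x$ and $\sup_I \hg_j' \to 0$. Then either $L_x \subset \HF$, or the closure of $L_x$ contains a hyperbolic resilient leaf.
\end{lemma}
\proof
The $\hg_j$ converge uniformly on $I$ to the constant $x$. After discarding finitely many, each $\hg_j$ maps $I$ into itself with derivative at most $1/2$. It has a unique fixed point $p_j \in I$, which attracts all of $I$, and $p_j \to x$. If the $p_j$ all coincide, they equal $x$, so $x$ is a hyperbolic fixed point.

Otherwise, choose $p_i \ne p_j$. The point $y = \hg_j(p_i) \in I$ differs from $p_i$, determines the same leaf, and satisfies $\hg_i^k(y) \to p_i$. So $L_{p_i}$ is a hyperbolic resilient leaf. It lies in the closure of $L_x$ because $\hg_i^k(x) \to p_i$.
\endproof

\subsection{Proof of Theorem~\ref{thm-main}}

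Choose a test form $\zeta$ with $G_{\F}(B)(\zeta) > 0$, changing its sign if necessary, and use the notation of Section~\ref{subsec-exponent}. Consider three conditions on a curve $\gamma \in \Omega_B$:
\begin{enumerate}
\item $\chi(\gamma) < 0$;
\item $x_{n_j} \to x_0$ for some sequence $n_j \to \infty$;
\item $\gamma(0) \notin \HF$.
\end{enumerate}
The first holds on a set of positive measure, by Proposition~\ref{prop-exponent}. The second holds almost everywhere, by Poincar\'e's Recurrence Theorem applied to $\sigma$ and the sets $\{\gamma \mid x_0(\gamma) \in J\}$, where $J$ runs over a countable base of $\cX$. The third holds almost everywhere, by Lemmas~\ref{lem-null} and \ref{lem-flow}. Fix a curve $\gamma$ satisfying all three.

Put $\e = -\chi(\gamma)/3$. Then $C = \sup_{k \geq 0} e^{2k\e} \hh_k'(x_0)$ is finite and at least $1$. By Lemma~\ref{lem-domain}, all the $\hh_n$ are defined on one compact interval $I$ centered at $x_0$, and $\sup_I \hh_n' \to 0$. By (2), Lemma~\ref{lem-closing} applies to $x = x_0$ and $\hg_j = \hh_{n_j}$, and (3) excludes its first alternative. So the closure of the leaf $L_{x_0} \subset B$ contains a hyperbolic resilient leaf. \qed

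\section{Expansive holonomy}\label{sec-expansive}

This section proves Theorem~\ref{thm-expansive}, and is not needed for Theorem~\ref{thm-main} or Corollary~\ref{cor-GV}.

For a finite set $A$ of indices and $x \in \bigcup_{\alpha \in A} \pi_{\alpha}(U_{\alpha})$, let $\lambda_n^A(x)$ be the maximum of $\log \hh_{\cP}'(x)$ over the $A$-chains $\cP$ of length at most $n$ starting at $x$. Let $\E$ be the union of the leaves $L_x$ such that $\limsup_n \lambda_n^A(x)/n > 0$ for some finite $A$. It is a Borel set. When $M$ is compact, $A$ can be taken to contain all the indices, and this is the definition of \cite{HL2018}.

The next proof is a shortened form of the argument of \cite[Sections~5 and 6]{HL2018}. The choice of a shortest chain does the work of the Pliss Lemma \cite{Pliss1972}.

\begin{prop}\label{prop-expansive}
Each leaf in $\E$ either lies in $\HF$, or has a hyperbolic resilient leaf in its closure.
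\end{prop}
\proof
Write the leaf as $L_x$, where $\limsup_n \lambda_n^A(x)/n > 2\e > 0$. Then
$$w(\cP) = \log \hh_{\cP}'(x) - 2\e \|\cP\|$$
is unbounded above on the $A$-chains starting at $x$. For $j \geq 1$, let $\cP_j$ be a shortest such chain with $w(\cP_j) \geq j$. Let $n_j$ be its length and $y_j$ its endpoint. There are finitely many of these chains of each length, so $n_j \to \infty$.

The initial segment $\cQ$ of $\cP_j$ of length $n_j - k$ satisfies $w(\cQ) \leq w(\cP_j)$. Hence the first $k$ steps of the reverse of $\cP_j$ have derivative
$$\hh_{\cQ}'(x) / \hh_{\cP_j}'(x) \leq e^{-2k\e}$$
at $y_j$. By Lemma~\ref{lem-domain} with $C = 1$, the holonomy $\hr_j$ of the reversed chain is defined on $[y_j - \delta, y_j + \delta]$, with derivative at most $e^{-n_j \e}$. It sends $y_j$ to $x$.

The $y_j$ lie in a compact subset of $\cX$, so for some $i$ the interval $J = [y_i - \delta/2, y_i + \delta/2]$ contains $y_j$ for infinitely many $j$. Choose a compact interval $I$ centered at $x$ which $\hh_{\cP_i}$ maps into $J$. For these $j$, the maps $\hg_j = \hr_j \circ \hh_{\cP_i}$ are defined on $I$, with $\sup_I \hg_j' \to 0$ and $|\hg_j(x) - x| \leq \delta e^{-n_j \e}$. Apply Lemma~\ref{lem-closing}.
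\endproof

\begin{proof}[Proof of Theorem~\ref{thm-expansive}]
A hyperbolic resilient leaf has hyperbolic holonomy, so Proposition~\ref{prop-expansive} shows that $\E$ is empty if $\HF$ is empty. It also shows that if there is no hyperbolic resilient leaf, then $\E \subset \HF$, and so $\vol(\E) = 0$ by Lemma~\ref{lem-null}.

Now let $B' = B - \E$. For any test form $\zeta$, the definition of $\E$ gives $\chi \leq 0$ almost everywhere on $\Omega_{B'}$, so $G_{\F}(B')(\zeta) \geq 0$ by Proposition~\ref{prop-exponent}. The same holds for $-\zeta$, so $G_{\F}(B') = 0$. Thus $G_{\F}(B) = G_{\F}(B \cap \E)$, and this vanishes if $\vol(\E) = 0$.
\end{proof}

\section{The Godbillon-Vey class}\label{sec-GV}

It remains to deduce Corollary~\ref{cor-GV}, by Duminy's duality argument. We have used only the compactness of the support of a test form, so open manifolds need no separate treatment.

\begin{proof}[Proof of Corollary~\ref{cor-GV}]
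A finite covering induces an injection on real cohomology, and projects hyperbolic resilient leaves to hyperbolic resilient leaves. So we may keep the orientation assumptions of Section~\ref{sec-basics}.

As $\F$ is $C^2$, the form $\omega = \sum \rho_{\beta} \, d\pi_{\beta}$ and the functions $f_{\alpha}$ are $C^1$. Extend the Reeb form to $TM$ by $\eta = -\sum \rho_{\alpha} \, df_{\alpha}$, so that $d\omega = \omega \wedge \eta$. On $\tU_{\beta}$ we have, as distributions,
$$d\eta = -\sum_{\alpha} d\rho_{\alpha} \wedge d(f_{\alpha} - f_{\beta}) ~ .$$
Thus $d\eta$ is continuous, and $\omega \wedge d\eta = 0$ by \eqref{eq-cocycle}. By definition, $GV(\F)$ is the class of $\eta \wedge d\eta$. If it is non-zero, Poincar\'e duality gives a smooth, closed, compactly supported $(m-3)$-form $\xi$ with $\int_M \eta \wedge d\eta \wedge \xi \ne 0$. Then $\zeta = d\eta \wedge \xi$ is a test form with $G_{\F}(M)(\zeta) \ne 0$, and Theorem~\ref{thm-main} applies.

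Finally, a codimension-one foliation of a compact manifold which has a resilient leaf has positive geometric entropy \cite{GLW1988}.
\end{proof}

\end{document}
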